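\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Minimal graphs with gradient exceeding\\ the Bessel exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in all large dimensions the best exponent in the interior
gradient estimate for minimal graphs exceeds, by a fixed amount, the Bessel
zero that generalizes Finn's sharp exponent $\pi/2$.
\end{abstract}

\section{Introduction}

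This paper is concerned with the best exponent in the interior gradient
estimate for the minimal surface equation
\[
\mathcal{M}[u]:=\dv\bigg(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\bigg)=0.
\]
Bombieri, De Giorgi and Miranda \cite{BDM} proved that any positive solution
in a ball $B_R(x)\subset\R^n$ satisfies
\begin{equation}\label{bdm}
|\nabla u(x)|\le C\exp\big(c\,u(x)/R\big),
\end{equation}
where $C$ and $c$ depend only on $n$; see also \cite{Tr} and \cite{GT}. In the
plane, Finn \cite{Fi} showed that the best exponent is $c=\pi/2$; see also
Serrin \cite{Se}. We know of no published determination of the best exponent
for $n\ge3$.

There is, however, a natural candidate. Large gradients appear when a graph
stays close to a vertical cylinder over a minimal hypersurface for a long
range of heights. In the plane the only such cylinders are flat. Over the unit
ball of $\R^n$, a graph approaches a vertical hyperplane through the center at
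the exponential rate $j_n$, where $j_n^2$ is the first Dirichlet eigenvalue of
the unit ball of $\R^{n-1}$. Thus $j_n$ is the first positive zero of the
Bessel function $J_{(n-3)/2}$, and $j_2=\pi/2$. The question we settle is
whether Finn's theorem extends to all dimensions with the exponent $j_n$. The
answer is negative.

To state the result, let $c_n$ denote the infimum of the numbers $c$ for which
(\ref{bdm}) holds for all positive solutions with some constant $C=C(n,c)$.

\begin{theorem}\label{main}
There exist $\delta>0$ and $n_0$ such that $c_n\ge j_n+\delta$ for every
$n\ge n_0$.
\end{theorem}

In other words, for $n\ge n_0$ and $c<j_n+\delta$ there are positive solutions
$u_k$ in the unit ball $B_1\subset\R^n$ such that
$|\nabla u_k(0)|\,e^{-cu_k(0)}\to\infty$. We do not determine the exact value
of $c_n$, and the proof does not give an explicit $n_0$.

Behind Theorem \ref{main} lies a spectral fact. For a minimal hypersurface
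$S\subset B_1$ with second fundamental form $A$, the first Dirichlet
eigenvalue of the Jacobi operator is
\[
\lambda_1(S)=\inf\Big\{\int_S\big(|\nabla_S f|^2-|A|^2f^2\big):
f\in C_c^\infty(S),\ \int_S f^2=1\Big\}.
\]
Cheng, Li and Yau \cite{CLY} showed that the equatorial disk has the least
first eigenvalue of the \emph{Laplacian} among minimal hypersurfaces of the
ball. One could expect the term $-|A|^2$ to reverse this comparison when $S$
passes through the center, since $S$ must then bend in order to differ from an
equatorial disk. Our construction shows that it need not.

\begin{corollary}\label{main2}
There exists $\delta'>0$ such that for every large $n$ the ball
$B_1\subset\R^n$ contains a smooth, properly embedded, area-minimizing
hypersurface $S$ with $0\in S$ and $\lambda_1(S)\ge j_n^2+\delta' n$.
\end{corollary}

The barriers used for Theorem \ref{main} also apply to the equatorial disk.
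This gives the following bound in every dimension.

\begin{corollary}\label{main3}
We have $c_n\ge j_n$ for every $n\ge2$.
\end{corollary}

The hypersurface $S$ lies in $\R^m\times\R^2$ and is invariant under the
rotations of the first factor. For large $m$, its plane sections move almost
by curve shortening as one goes from the boundary of the ball to the center.
We start the flow from a curve that has a long thin neck around the origin and
is curved only far away. The neck is withdrawn in a time that does not depend
on its length, and this brings $S$ through the center. The eigenvalue, on the
other hand, essentially sees only the straight sides of the initial neck, and
these miss the origin.

The principle that a parabolic equation is a high-dimensional limit of
elliptic ones is well known. It was used by Perelman \cite[\S6]{Pe}, developed
by Davey \cite{Da}, and applied by de Dios Pont \cite{dD} to produce a
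counterexample to the hot spots conjecture for convex sets. In our setting it
is close to the elliptic regularization of Evans and Spruck \cite{ES} and
Ilmanen \cite{Il}. For a recent construction of area-minimizing cones in which
the dimension is taken large, see \cite{Zh}. That area controls the time
needed by curve shortening to remove a thin spike is the theme of \cite{ST}.

\section{Preliminaries}

If $\psi$ is a $C^2$ function with nonvanishing gradient on an open subset of
$\R^n$, we denote by
\[
H_\psi=\dv\big(\nabla\psi/|\nabla\psi|\big)
\]
the mean curvature of its level sets.

Write $n=m+2$ and $x=(y,p)\in\R^m\times\R^2$, and set
\[
\tau=|y|^2,\qquad z=(z_1,z_2)=\sqrt{2m}\,p,\qquad \e=2/m.
\]
A function $V(z,\tau)$ determines a function $\hat V(x)=V(z,\tau)$. If $D$
stands for differentiation in $z$, then
\begin{equation}\label{grad}
\nabla\hat V=\big(2V_\tau\,y,\sqrt{2m}\,DV\big),\qquad
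|\nabla\hat V|^2=2mq,\qquad q=|DV|^2+\e\tau V_\tau^2 .
\end{equation}
Moreover, $\Delta\hat V=2m(V_\tau+\e\tau V_{\tau\tau}+\Delta_zV)$. Hence,
wherever $DV\neq0$ we have $|\nabla\hat V|H_{\hat V}=2m\,\G_\e[V]$, where
\begin{align}
\G_\e[V]={}&V_\tau+\e\tau V_{\tau\tau}+\Delta_zV-\frac1q\,D^2V(DV,DV)
\nonumber\\
&-\frac{\e\tau}{q}\Big(2V_\tau\<DV,DV_\tau\>+\e\tau V_\tau^2V_{\tau\tau}
+\frac{\e}{2}V_\tau^3\Big).\label{G}
\end{align}
Setting $\e=0$ gives
\[
\G_0[V]=V_\tau+|DV|\dv_z\big(DV/|DV|\big).
\]
Thus $\G_0[V]=0$ means that the level curves of $V(\cdot,\tau)$ move by curve
shortening in the time $t=1-\tau$.

Next we recall some facts about Bessel functions from \cite[Ch.~XV]{Wa}. The
function $F_k(r)=\Gamma(k/2)(2/r)^{k/2-1}J_{k/2-1}(r)$ satisfies
\[
F_k''+\frac{k-1}{r}F_k'+F_k=0,\qquad F_k'=-\frac rkF_{k+2}.
\]
It is the product of the factors $1-r^2/r_i^2$ over the positive zeros $r_i$
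of $J_{k/2-1}$, and each zero increases with $k$. From now on we write $d=n-1$
and $j=j_n$. It follows that
\begin{equation}\label{bessel}
F_{d+4}\ge F_d>0\quad\mbox{on }[0,j).
\end{equation}
We also have that $j_n/n\to1/2$ as $n\to\infty$.

The second assertion of the next lemma is the eigenvalue comparison of
\cite{CLY}. We need the remainder term as well.

\begin{lemma}\label{cly}
Let $S\subset\R^n$ be a minimal hypersurface with unit normal $\nu$, and let
$f$ be a Lipschitz function with compact support in $S$. If the support lies
in $B_1$, then
\[
\E(f):=\int_S\big(|\nabla_Sf|^2-j^2f^2\big)
\ge\frac{j^4}{d(d+2)}\int_S\<x,\nu\>^2f^2 .
\]
If it lies in a closed ball of radius $\rho$, then
$\int_S|\nabla_Sf|^2\ge j^2\rho^{-2}\int_Sf^2$.
\end{lemma}

\begin{proof}
Write $F=F_d(j|x|)$ as $G(\zeta)$, where $\zeta=|x|^2/2$. Then
\[
d\,G'+|x|^2G''=-j^2F,\qquad G''=\frac{j^4}{d(d+2)}F_{d+4}(j|x|).
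\]
On $S$ we have $\Delta_S\zeta=d$ and $|\nabla_S\zeta|^2=|x|^2-\<x,\nu\>^2$.
Therefore,
\[
-\Delta_SF=j^2F+\<x,\nu\>^2G''.
\]
The first assertion follows from (\ref{bessel}) and
\[
\int_S\Big(|\nabla_Sf|^2+\frac{\Delta_SF}{F}f^2\Big)
=\int_SF^2|\nabla_S(f/F)|^2\ge0.
\]
The second one follows by translation and scaling.
\end{proof}

\section{Walls}

We call \emph{wall} the zero set $S$ of a function $\psi\in C^2(B_1)$ such
that $\psi(0)=0$, the gradient $\nabla\psi$ never vanishes, and
\[
\psi H_\psi>0\quad\mbox{wherever}\quad\psi\neq0.
\]
By continuity $H_\psi=0$ on $S$. Hence, a wall is a smooth properly embedded
minimal hypersurface of $B_1$ through the origin. We show that minimal graphs
can approach the vertical cylinder over a wall at any exponential rate less
than $\sqrt{\lambda_1(S)}$.

\begin{proposition}\label{wall}
If $S\subset B_1\subset\R^n$ is a wall with $\lambda_1(S)>0$, then
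$c_n\ge\sqrt{\lambda_1(S)}$.
\end{proposition}

\begin{proof}
We use barriers of the form $\Lambda\log\zeta$, where $\Lambda>0$ is a
constant and $\zeta$ is a positive function without critical points. Setting
$\omega=\zeta/(\Lambda|\nabla\zeta|)$, we have that
$\mathcal{M}[\Lambda\log\zeta]$ is the divergence of
$(1+\omega^2)^{-1/2}\nabla\zeta/|\nabla\zeta|$. Hence,
\begin{equation}\label{log}
\sqrt{1+\omega^2}\,\mathcal{M}[\Lambda\log\zeta]
=H_\zeta-\frac{\zeta}{\Lambda^2|\nabla\zeta|(1+\omega^2)}
\Big(1-\zeta\frac{\<\nabla\zeta,\nabla|\nabla\zeta|\>}{|\nabla\zeta|^3}\Big).
\end{equation}

Fix $0<R<1$ and $0<\mu<\sqrt{\lambda_1(S)}$. Take a smooth relatively compact
open subset of $S$ that contains $S\cap\bar B_R$, and on each of its
components take a positive first Dirichlet eigenfunction of the Jacobi
operator. This gives $\varphi>0$ such that
\[
\Delta_S\varphi+|A|^2\varphi=-\lambda\varphi,
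\]
where $\lambda\ge\lambda_1(S)$ is locally constant. Let
$\nu=\nabla\psi/|\nabla\psi|$ along $S$. Near $S\cap\bar B_R$ we define a
smooth function $\xi$ by
\[
\xi\big(x+s\varphi(x)\nu(x)\big)=s,\qquad x\in S.
\]
It has the same sign as $\psi$. Since $|\nabla\xi|=1/\varphi$ on $S$, the
first variation of the mean curvature yields
\[
H_\xi=\lambda\,\xi/|\nabla\xi|+O(\xi^2).
\]
For $\zeta=\xi$ and $\Lambda=1/\mu$, the right hand side of (\ref{log}) is
then
\[
(\lambda-\mu^2)\,\xi/|\nabla\xi|+O(\xi^2).
\]
Thus, if $a>0$ is small, $\mu^{-1}\log\xi$ is a strict subsolution in the
collar
\[
\mathcal{T}=\{x\in\bar B_R:0<\xi(x)\le a\},
\]
whose boundary relative to $\bar B_R$ lies in $\{\xi=0\}\cup\{\xi=a\}$.

Choose $b>0$ such that $\psi\ge2b$ on $\bar B_R\cap\{\xi=a\}$. On the compact
set $\bar B_R\cap\{\psi\ge b\}$ the function $H_\psi$ has a positive lower
bound. By (\ref{log}), there is $\Lambda$ such that $\Lambda\log(\psi-b)$ is a
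strict subsolution in $\bar B_R\cap\{\psi>b\}$.

We claim that there is $C_1\geq0$ with the following property. If
$v\in C^2(B_R)\cap C^0(\bar B_R)$ is a solution whose boundary values satisfy
\begin{equation}\label{data}
v\ge0\ \mbox{ on }\partial B_R\cap\{\psi\ge b\},\qquad
v\ge\mu^{-1}\log(\xi/a)\ \mbox{ on }\partial B_R\cap\mathcal{T},
\end{equation}
then
\begin{equation}\label{claim}
v\ge-C_1+\mu^{-1}\log(\xi/a)\quad\mbox{in }\mathcal{T}.
\end{equation}
Indeed, the function $\Lambda\log\big((\psi-b)/\max_{\bar B_R}\psi\big)$ is
negative and tends to $-\infty$ as $\psi\to b$. By the comparison principle
\cite[Theorem 10.1]{GT} it lies below $v$. In particular, $v\ge-C_1$ on
$\bar B_R\cap\{\xi=a\}$ with $C_1$ independent of $v$. A second comparison,
now in $\mathcal{T}$, gives (\ref{claim}). The same argument applies to
$-\psi$ and $-\xi$, and we may use the same $a,b,C_1$ on both sides of $S$.

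Given a small $s\in(0,a)$, set
\[
M=C_1+\mu^{-1}\log(a/s).
\]
Take $b'\in(0,b)$ so small that $\bar B_R\cap\{0<\psi<b'\}$ is contained in
$\mathcal{T}$ and that $\mu^{-1}\log(\xi/a)\le-(2M+1)$ there. Let
$g\colon\partial B_R\to[0,2M+1]$ be continuous, with $g=0$ where $\psi\le0$
and $g=2M+1$ where $\psi\ge b'$. The Dirichlet problem for $\mathcal{M}[u]=0$
in a ball is solvable for all continuous data \cite[Ch.~16]{GT}. Let $u\ge0$
be the solution with data $g$. Then $u-(2M+1)$ satisfies (\ref{data}), and
$-u$ satisfies the corresponding conditions on the other side of $S$. At the
points $x_\pm=\pm s\varphi(0)\nu(0)$ we obtain
\[
u(x_-)\le M\quad\mbox{and}\quad u(x_+)\ge M+1.
\]
In particular, $u>0$ in $B_R$ by the strong maximum principle. Follow the
segment from $x_-$ to $x_+$ until $u$ first takes the value $M+1$. The mean
value theorem gives a point $x$ such that
\[
|x|\le s\varphi(0),\qquad u(x)\le M+1,\qquad
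|\nabla u(x)|\ge\frac{1}{2s\varphi(0)}.
\]
If (\ref{bdm}) holds with the exponent $c$, it follows that
\[
\frac{1}{2s\varphi(0)}\le
C\exp\bigg(c\,\frac{C_1+1+\mu^{-1}\log(a/s)}{R-s\varphi(0)}\bigg).
\]
Letting $s\to0$ gives $c\ge\mu R$. We conclude by letting $R\to1$ and
$\mu\to\sqrt{\lambda_1(S)}$.
\end{proof}

\section{The proof of Theorem \ref{main}}

In view of Proposition \ref{wall}, we have to find walls with a large first
eigenvalue. They are constructed in the next three sections.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{flow} below provides an absolute constant $K\geq1$ and, for
each large $\ell$, a solution $U$ of $\G_0[U]=0$. We fix one such $\ell$ with
\begin{equation}\label{ell}
\ell\ge2200K^2,
\end{equation}
and set $h=1/(K\ell)$. These choices do not depend on the dimension. For every
large $m$, Proposition \ref{lift} turns $U$ into a wall
$S\subset B_1\subset\R^{m+2}$. By Proposition \ref{eigen}, this wall satisfies
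\[
\lambda_1(S)\ge j_n^2+h^2m/500 .
\]
Since $2j_n/m\to1$, Proposition \ref{wall} yields
\[
c_n\ge\sqrt{j_n^2+h^2m/500}=j_n+h^2/500+o(1)
\]
as $n\to\infty$. Thus the theorem holds with $\delta=h^2/1000$.
\end{proof}

\section{A curve shortening flow}

Here we construct the flow on which the walls are modeled. Given $P>0$, we
write $\T=\R/P\mathbb{Z}$ and identify functions on the flat cylinder
$\R\times\T$ with functions on $\R^2$ that are $P$-periodic in $z_2$.

\begin{proposition}\label{flow}
There is $K\ge1$ such that for every large $\ell$ there exist $P>0$ and a
smooth family of diffeomorphisms
\[
\big(U(\cdot,\tau),\sigma(\cdot,\tau)\big)\colon\R\times\T\to\R\times\T,
\qquad 0\le\tau\le1,
\]
equal to the identity outside a compact set, with the following properties.
\begin{itemize}
\item[(i)] $\G_0[U]=0$ and $U(0,0)=0$.
\item[(ii)] The curvature of the plane curve $\Gamma=\{U(\cdot,1)=0\}$
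satisfies $|\kappa|\le K$.
\item[(iii)] The part of $\Gamma$ in the strip $|z_1|\le2\ell$ consists of
horizontal segments on which $|z_2|\ge1/(K\ell)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix two smooth embedded arcs $\beta_-$ and $\beta_+$ along which $z_1$ is
nondecreasing. The arc $\beta_-\subset[-2,0]\times[0,2]$ starts at $(-2,2)$
with a downward vertical segment and ends at $(0,0)$ with a horizontal one.
The arc $\beta_+\subset[0,2]\times[0,2]$ starts at $(0,0)$ with a horizontal
segment and ends at $(2,0)$ with a downward vertical one.

Let $L$ be large. Consider the arc from $(-L-2,4)$ to $(L+2,0)$ formed, in
this order, by a vertical segment, the arc $\beta_-+(-L,1/L)$, the segment
$[-L,L]\times\{1/L\}$, the arc $\beta_++(L,1/L)$ and another vertical segment.
Together with its reflection in the line $z_2=0$, it forms a smooth embedded
noncontractible closed curve $\gamma$ in the cylinder of period $8$. The
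curvature of $\gamma$ is bounded by a constant $K_0$ independent of $L$, and
its length is at most $5L$. The origin lies in the left component of the
complement of $\gamma$, inside a neck of width $2/L$.

The curve $\gamma$ is isotopic to the circle $z_1=0$. Hence, there is a
diffeomorphism $Z_0(s,\sigma)$ of the cylinder, equal to the identity for
large $|s|$, such that $Z_0(0,\cdot)$ parametrizes $\gamma$. Let
$Z(s,\cdot,t)$ be the curve shortening flow of $Z_0(s,\cdot)$. By Grayson's
theorem \cite{Gr}, an embedded closed curve in a closed surface either shrinks
to a point or flows smoothly for all time. Each of our curves stays between
two vertical circles, so we may regard it as a noncontractible curve in a flat
torus. Thus $Z$ is defined and smooth for all $t\ge0$.

The normal component $f$ of $\partial_sZ$ satisfies $f_t=f''+\kappa^2f$, where
primes denote derivatives with respect to arc length. It has no zeros at
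$t=0$, and therefore it never vanishes. It follows that $Z(\cdot,\cdot,t)$ is
a local diffeomorphism which is the identity for large $|s|$. Hence, it is a
diffeomorphism.

We claim that $\gamma_t=Z(0,\cdot,t)$ passes through the origin at some time
$t_0\in(0,350]$. Orient $\gamma_t$ upwards and write its unit tangent as
$(-\sin\theta,\cos\theta)$. At $t=0$ the angle $\theta$ is a single-valued
function with $|\theta|\le\pi$. This persists, because $\theta_t=\theta''$.
Also $z_1\ge-L-2$ on $\gamma_t$ by the maximum principle. Let $E_t$ be the
region between the circle $z_1=-L-2$ and $\gamma_t$, and set
\[
I(t)=\int_{E_t}(z_1+L+2)\,dz\ge0.
\]
The area of $E_0$ is at most $16+4+12=32$, so that $I(0)<70L$. Using
$\kappa=\theta'$ and integrating by parts, we obtain
\begin{equation}\label{moment}
\frac{dI}{dt}=-\int_{\gamma_t}(z_1+L+2)\,\theta'
=-\int_{\gamma_t}\theta\sin\theta\le-\int_{\gamma_t}\sin^2\theta .
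\end{equation}
In particular, $\gamma_t$ always has a point with $z_1<-L/2$, since otherwise
$I(t)\ge L^2>70L$. As long as the origin lies in $E_t$, the curve also has a
point with $z_1\ge0$. Then $\int_{\gamma_t}|\sin\theta|\ge L$. The length of
$\gamma_t$ is at most $5L$, and thus (\ref{moment}) and the Cauchy--Schwarz
inequality give $dI/dt\le-L/5$. Since $I\geq0$, this proves the claim.

Finally, we rescale the flow parabolically by the factor
$t_0^{-1/2}\ge1/19$, rescaling $s$ and $\sigma$ by the same factor. The curve
now reaches the origin at time $1$. We define $(U,\sigma)(\cdot,\tau)$ as the
inverse of the rescaled map $Z(\cdot,\cdot,1-\tau)$, and then (i) holds. The
curve $\Gamma$ has curvature at most $19K_0$. Its part in $|z_1|\le L/19$
consists of horizontal segments with $|z_2|\ge1/(19L)$. Hence (ii) and (iii)
hold for $L=38\ell$ and $K=\max\{19K_0,722\}$.
\end{proof}

\section{Construction of the walls}

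We now perturb the zero set of $\hat U$ into a wall. From here on, $C$ denotes
constants that may depend on $U$ and $\sigma$ but not on $m$. Notice that all
derivatives of $U$ and $\sigma$ of positive order are bounded, and that $|DU|$
has a positive lower bound.

We first need a linear estimate that is uniform in $\e$. Let
$\Omega=\T\times[0,\infty)$, with coordinates $(\sigma,\tau)$, and let
$\|\cdot\|$ be the norm of $L^2(\Omega)$. Set
\[
[v]=\|v\|+\|v_\sigma\|+\|v_\tau\|+\|v_{\sigma\sigma}\|
+\|\sqrt{\e\tau}\,v_{\sigma\tau}\|+\|\e\tau v_{\tau\tau}\|
\]
and
\[
\|v\|_X=\sum_{i+k\le5}[\partial_\sigma^i\partial_\tau^kv].
\]
We denote by $X$ the completion, in this norm, of the smooth functions on
$\Omega$ that decrease rapidly with all their derivatives. Then
$X\subset H^6(\Omega)\subset C^4(\Omega)$, with embedding constants
independent of $\e$.

\begin{lemma}\label{linear}
Let $\alpha>0$, $\alpha_1$ and $\alpha_0$ be smooth functions on $\Omega$ that
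are constant for $\tau\ge2$. There are constants $N$ and $C$ such that, for
every $\e=2/m\le1$, the operator
\[
\mathcal{L}v=\e\tau v_{\tau\tau}+v_\tau+\alpha v_{\sigma\sigma}
+\alpha_1v_\sigma+(\alpha_0-N)v
\]
is an isomorphism from $X$ onto $H^5(\Omega)$ and
$\|v\|_X\le C\|\mathcal{L}v\|_{H^5}$.
\end{lemma}

\begin{proof}
For $0\le k\le5$, set $\beta=1+k\e$ and
\[
T_kv=\e\tau v_{\tau\tau}+\beta v_\tau,\qquad
\mathcal{L}_k=\mathcal{L}+k\e\,\partial_\tau.
\]
For smooth rapidly decreasing $v$, integration by parts gives
\begin{align}
-\int_\Omega v\,T_kv&=\e\int_\Omega\tau v_\tau^2
+\frac{\beta-\e}{2}\int_{\tau=0}v^2,\label{i1}\\
\int_\Omega v_{\sigma\sigma}T_kv&=\e\int_\Omega\tau v_{\sigma\tau}^2
+\frac{\beta-\e}{2}\int_{\tau=0}v_\sigma^2,\label{i2}\\
\int_\Omega v_\tau T_kv&=\Big(\beta-\frac\e2\Big)\int_\Omega v_\tau^2.
\label{i3}
\end{align}
All the terms on the right are nonnegative. By (\ref{i1}),
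\[
-\int_\Omega v\,\mathcal{L}_kv\ge\int_\Omega\big(\alpha v_\sigma^2
+(\alpha_\sigma-\alpha_1)vv_\sigma+(N-\alpha_0)v^2\big).
\]
We fix $N>0$ large in terms of the coefficients and obtain
$\|v\|+\|v_\sigma\|\le C\|\mathcal{L}_kv\|$. Therefore
$\|T_kv+\alpha v_{\sigma\sigma}\|\le C\|\mathcal{L}_kv\|$, and (\ref{i2})
bounds $\|v_{\sigma\sigma}\|$ and $\|\sqrt{\e\tau}\,v_{\sigma\tau}\|$. It
follows that $\|T_kv\|\le C\|\mathcal{L}_kv\|$. Then (\ref{i3}) bounds
$\|v_\tau\|$, and hence also $\|\e\tau v_{\tau\tau}\|$. We have shown that
\[
[v]\le C\|\mathcal{L}_kv\|.
\]

The difference
$\mathcal{L}_k\partial_\sigma^i\partial_\tau^kv
-\partial_\sigma^i\partial_\tau^k\mathcal{L}v$
is a combination, with bounded coefficients, of derivatives of order less than
$i+k$ of $v$, $v_\sigma$ and $v_{\sigma\sigma}$. The estimate in the statement
follows by induction on $i+k$. If $N$ is large enough, it holds uniformly
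along the segment of operators joining $\mathcal{L}$ to
\[
\mathcal{L}^0v=\e\tau v_{\tau\tau}+v_\tau+v_{\sigma\sigma}-Nv.
\]
By the continuity method \cite[Theorem 5.2]{GT}, it remains to see that the
range of $\mathcal{L}^0$, which is closed, is dense. Given a smooth $g$ with
compact support in $\Omega$, the Fourier transform provides a Schwartz
solution on $\T\times\R^m$ of
\[
\frac1{2m}\Delta_yv+v_{\sigma\sigma}-Nv=g(\sigma,|y|^2).
\]
It is radial in $y$, and thus a smooth function of $\sigma$ and $\tau=|y|^2$
by \cite{Wh}. As such, it decreases rapidly and solves $\mathcal{L}^0v=g$.
\end{proof}

\begin{proposition}\label{lift}
Let $U$ be as in Proposition \ref{flow}. For every large $m$ there is a
function $V\in C^4(\R\times\T\times[0,1])$ with $\|V-U\|_{C^3}\le C\e$ such
that
\[
S=\{x\in B_1\subset\R^{m+2}:\hat V(x)=0\}
\]
is a wall.
\end{proposition}

\begin{proof}
We look for a function $V=U-w(\sigma,\tau)$, with $w$ small, such that
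\begin{equation}\label{min}
\G_\e[V]=0\quad\mbox{on}\quad\{V=0\}.
\end{equation}
In the coordinates $(U,\sigma,\tau)$ the set $\{V=0\}$ is the graph of $w$.
Since $\G_0[U]=0$, along this graph we have
\[
\G_0[V]=-\big(w_\tau+\alpha w_{\sigma\sigma}+\alpha_1w_\sigma+\alpha_0w\big)
+Q(w).
\]
Here $\alpha,\alpha_1,\alpha_0$ are smooth functions of $(\sigma,\tau)$, with
\[
\alpha=\Big(|D\sigma|^2-\frac{\<D\sigma,DU\>^2}{|DU|^2}\Big)\Big|_{U=0}>0,
\]
and $Q(w)$ is a quadratic form in $(w,w_\sigma,w_{\sigma\sigma})$ whose
coefficients are smooth functions of $(\sigma,\tau,w,w_\sigma)$. It follows
from (\ref{G}) that (\ref{min}) takes the form
\begin{equation}\label{weq}
\e\tau w_{\tau\tau}+w_\tau+\alpha w_{\sigma\sigma}+\alpha_1w_\sigma+\alpha_0w
=Q(w)+\e\tau E(w),
\end{equation}
where $E(w)$ is an affine function of
\[
w_{\sigma\sigma},\qquad w_{\sigma\tau},\qquad \e\tau w_{\tau\tau}
\]
whose coefficients are smooth functions of
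$(\sigma,\tau,\e,w,w_\sigma,w_\tau)$, up to $\e=0$.

Extend $\alpha,\alpha_1,\alpha_0$ to $\Omega$ as required in Lemma
\ref{linear}, and let $N$ be given by that lemma. The substitution
$w=e^{-N\tau}v$ transforms (\ref{weq}) into
\[
\mathcal{L}v=\tilde Q(v)+\e\tau\tilde E(v),\qquad 0\le\tau\le1,
\]
where $\tilde Q$ and $\tilde E$ have the same structure as $Q$ and $E$. We
extend their coefficients smoothly to $0\le\tau\le2$. Let $\chi(\tau)$ be a
cutoff function supported in $[0,2)$ and equal to $1$ on $[0,1]$. It suffices
to find a fixed point in $X$ of
\[
\Phi(v)=\mathcal{L}^{-1}\big(\chi\tilde Q(v)+\chi\e\tau\tilde E(v)\big).
\]

By the definition of $X$, the norms in $H^5(\Omega)$ of $v$, $v_\sigma$,
$v_\tau$, $v_{\sigma\sigma}$ and $\e\tau v_{\tau\tau}$ are at most
$C\|v\|_X$. Moreover,
\[
\|\chi\e\tau v_{\sigma\tau}\|_{H^5}\le C\sqrt\e\,\|v\|_X .
\]
Indeed, when all the derivatives fall on $v_{\sigma\tau}$ we use that
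$\e\tau\le\sqrt{2\e}\sqrt{\e\tau}$ for $\tau\le2$, and the other terms are at
most $C\e\|v_\tau\|_{H^5}$. The space $H^5(\T\times[0,2])$ is a Banach algebra
on which composition with smooth functions is locally Lipschitz. Hence
$\|\Phi(0)\|_X\le C_2\e$ for a constant $C_2$, and
\[
\|\Phi(v)-\Phi(\bar v)\|_X\le C(r+\sqrt\e)\|v-\bar v\|_X
\]
whenever $\|v\|_X,\|\bar v\|_X\le r$ and $r$ is small. For large $m$, the map
$\Phi$ is therefore a contraction of the ball of radius $2C_2\e$. This solves
(\ref{min}) with $\|V-U\|_{C^4}\le C\e$.

In particular, $|DV|$ has a positive lower bound independent of $m$. Following
the gradient lines of $V(\cdot,\tau)$, we see that
\begin{equation}\label{dist}
\operatorname{dist}\big(z,\{V(\cdot,\tau)=0\}\big)\le C|V(z,\tau)|.
\end{equation}
Since $U(0,0)=0$, a translation in $z$ of size at most $C\e$ gives $V(0,0)=0$.
It preserves (\ref{min}), (\ref{dist}) and the bound $\|V-U\|_{C^3}\le C\e$.

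It remains to show that $S$ is a wall. Let
\[
W=V+\tau\tanh V\quad\mbox{and}\quad\psi=\hat W.
\]
Then $W$ has the same sign as $V$, and $|DW|\ge|DV|$. We have
\[
\G_0[W]=\big(1+\tau\cosh^{-2}V\big)\,\G_0[V]+\tanh V.
\]
The functions $\G_0[V]=\G_0[V]-\G_0[U]$ and $\G_\e[W]-\G_0[W]$ are bounded by
$C\e$, together with their first derivatives in $z$. Hence, the same is true
for $\G_\e[W]-\tanh V$. This last function vanishes on $\{V=0\}$, because
$\hat W$ and $\hat V$ have the same zero set, which is minimal by (\ref{min}).
Using (\ref{dist}), we conclude that
\[
|\G_\e[W]-\tanh V|\le C\e\min\{1,|V|\}.
\]
Thus $H_\psi$ has the same sign as $\psi$ when $m$ is large.
\end{proof}

\section{Eigenvalue estimates}

The last step is to bound the first eigenvalue of these walls from below.

\begin{proposition}\label{eigen}
Assume that $\ell$ satisfies (\ref{ell}) and set $h=1/(K\ell)$. For every
large $m$, the wall $S$ in Proposition \ref{lift} satisfies
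\[
\lambda_1(S)\ge j^2+h^2m/500 .
\]
\end{proposition}

\begin{proof}
We begin with the geometry of $S$. By (\ref{grad}), its unit normal satisfies
$\nu=(0,DV/|DV|)+O(m^{-1/2})$ and
\begin{equation}\label{support}
\sqrt{2m}\,\<x,\nu\>=\frac{2\tau V_\tau+\<z,DV\>}{\sqrt q}.
\end{equation}
The blocks of the Hessian of $\hat V$ are
\[
2V_\tau\,\mathrm{Id}_m+4V_{\tau\tau}\,y\otimes y,\qquad
2\sqrt{2m}\,y\otimes DV_\tau,\qquad 2m\,D^2V,
\]
and the first two have Hilbert--Schmidt norm $O(\sqrt m)$. We restrict the
Hessian to $\nu^\perp$ and divide by $|\nabla\hat V|=\sqrt{2mq}$. This gives
\begin{equation}\label{A}
|A|=\sqrt{2m}\,|\kappa|+O(1),
\end{equation}
where $\kappa$ is the curvature at $z$ of the curve $\{V(\cdot,\tau)=0\}$. In
particular, $|A|^2\le Cm$ on $S$.

Given $\eta\in(0,1)$, we split $S$ into the sets
\[
S_0=\{\tau>1-\eta,\ |z_1|\le\ell\},\quad
S_1=\{\tau>1-\eta,\ |z_1|>\ell\},\quad
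S_2=\{\tau\le1-\eta\}.
\]
By Proposition \ref{flow}, along the part of $\Gamma$ in $|z_1|\le2\ell$ we
have $\kappa=0$, $U_{z_1}=0$ and $|z_2|\ge h$. There we also have $U_\tau=0$,
because $\G_0[U]=0$. Recall that $U$ and $V$ are periodic in $z_2$ and that
$\|V-U\|_{C^3}\le C\e$. In view of (\ref{support}) and (\ref{A}), we can thus
fix $\eta$ so small that, for all large $m$,
\begin{equation}\label{S0}
m\<x,\nu\>^2\ge\frac{h^2}{4}\quad\mbox{and}\quad
|A|^2\le\frac{h^2m}{1000}\quad\mbox{on }S_0,
\end{equation}
and
\begin{equation}\label{S1}
|A|^2\le3K^2m\quad\mbox{on }S_1.
\end{equation}
We also take $m$ so large that $j^2\ge m^2/5$ and $j^4\ge d(d+2)m^2/20$.

Let $f\in C_c^\infty(S)$ satisfy $\int_Sf^2=1$, and set
\[
Y=\frac{\E(f)}{m},\qquad I_i=\int_{S_i}f^2,\quad i=0,1,2.
\]
Lemma \ref{cly} and (\ref{S0}) give $Y\ge0$ and
\begin{equation}\label{I0}
I_0\le80\,Y/h^2 .
\end{equation}

To estimate $I_1$ and $I_2$ we use the IMS localization formula
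(cf.\ \cite{CFKS}). For a Lipschitz function $\theta$, it is the identity
\[
\E(f)=\E(f\cos\theta)+\E(f\sin\theta)-\int_S|\nabla_S\theta|^2f^2 .
\]
Let $e\in\R^n$ be a unit vector and let $0<t<1/2$. Take $\theta=0$ for
$\<x,e\>\le t$, $\theta=\pi/2$ for $\<x,e\>\ge2t$, and $\theta$ linear in
between. Then $f\sin\theta$ is supported in the ball with center $te$ and
radius $\sqrt{1-t^2}$. By Lemma \ref{cly},
\[
\E(f\cos\theta)\ge0\quad\mbox{and}\quad
\E(f\sin\theta)\ge j^2t^2\int_Sf^2\sin^2\theta.
\]
Hence, for $\Sigma=S\cap\{\<x,e\>\ge2t\}$ we obtain
\begin{equation}\label{ims}
j^2t^2\int_\Sigma f^2\le mY+\frac{\pi^2}{4t^2}.
\end{equation}
The same inequality holds for $\Sigma=S\cap\{|x|\le1-2t\}$. To see this,
replace $\<x,e\>$ by $1-|x|$ in the definition of $\theta$, so that
$f\sin\theta$ is supported in $\bar B_{1-t}$.

First we apply (\ref{ims}) with $2t=\ell/\sqrt{2m}$ and with $e$ equal to each
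of the two unit vectors of the $p_1$-axis. Since $j^2t^2\ge m\ell^2/40$, we
get
\begin{equation}\label{I1}
I_1\le\frac{80\,Y}{\ell^2}+\frac{160\pi^2}{\ell^4}
\le\frac{80\,Y}{\ell^2}+\frac{1600}{\ell^4}.
\end{equation}
Next we fix $t$, independently of $m$, so that $(1-2t)^2-8t^2>1-\eta$. Since
$\tau=|x|^2-|p|^2$, the set $S_2$ is covered by the ball $|x|\le1-2t$ and the
four half-spaces $\pm p_i\ge2t$. Thus (\ref{ims}) gives
\begin{equation}\label{I2}
I_2\le C(Y+1)/m .
\end{equation}

Adding (\ref{I0}), (\ref{I1}) and (\ref{I2}) yields
\[
1\le\Big(\frac{80}{h^2}+\frac{80}{\ell^2}+\frac Cm\Big)Y
+\frac{1600}{\ell^4}+\frac Cm .
\]
By (\ref{ell}), it follows that $Y\ge h^2/100$ for large $m$. On the other
hand, from (\ref{S0}), (\ref{S1}), (\ref{I1}) and (\ref{I2}) we have
\begin{align*}
\frac1m\int_S|A|^2f^2&\le\frac{h^2}{1000}+3K^2I_1+CI_2\\
&\le\Big(\frac{240K^2}{\ell^2}+\frac Cm\Big)Y+\frac{h^2}{1000}
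+\frac{4800K^2}{\ell^4}+\frac Cm .
\end{align*}
Condition (\ref{ell}) gives $240K^2/\ell^2\le1/4$ and
$4800K^2/\ell^4\le h^2/1000$. For large $m$ the right hand side is therefore
at most $Y/2+3h^2/1000$. We conclude that
\[
\frac1m\bigg(\int_S\big(|\nabla_Sf|^2-|A|^2f^2\big)-j^2\bigg)
\ge\frac Y2-\frac{3h^2}{1000}\ge\frac{h^2}{500}.
\]
None of the conditions imposed on $m$ depends on $f$, and the proposition
follows.
\end{proof}

\section{Proof of the corollaries}

Both corollaries are now short consequences of the results on walls.

\begin{proof}[Proof of Corollary \ref{main2}]
By Propositions \ref{lift} and \ref{eigen}, it suffices to check that a wall
minimizes area. We use the subcalibration argument of \cite{DP}. Let
$E=\{\psi<0\}$, and let $F$ be a set of locally finite perimeter that agrees
with $E$ outside a compact subset of $B_R$, where $R<1$. The divergence
theorem applied to the unit vector field $\nabla\psi/|\nabla\psi|$ gives
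\[
\operatorname{Per}(F;B_R)-\operatorname{Per}(E;B_R)
\ge\int_{F\setminus E}H_\psi-\int_{E\setminus F}H_\psi\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
The function $\psi=x_1/(2-|x|^2)$ satisfies $\partial\psi/\partial x_1>0$ in
$B_1$. For $s>0$, each of the sets $\{\psi<s\}$ and $\{\psi>-s\}$ is the
intersection of $B_1$ with a round ball. Hence $\psi H_\psi>0$ where
$\psi\neq0$, and the equatorial disk $x_1=0$ is a wall. Its first eigenvalue
is $j_n^2$, so Proposition \ref{wall} gives $c_n\ge j_n$.
\end{proof}

\begin{remark}
The proof rests on a comparison of two powers of the length $\ell$ of the
neck. In order to be withdrawn in bounded time, the neck is given a width of
order $1/\ell$. This raises the eigenvalue by an amount of order $m/\ell^2$.
By (\ref{I1}), the curved parts of $\Gamma$ take away only a small fraction of
this gain plus a term of order $m/\ell^4$. For that we need their curvature to
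stay bounded as $\ell\to\infty$, which is why the neck is closed by a bulb of
fixed size and not by a semicircle. The exact value of $c_n$ for large $n$,
and the least dimension in which $c_n>j_n$, remain open.
\end{remark}

\end{document}
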